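\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}[1]{\cdot 10^{-#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{$HD(M\setminus L)>0.704$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ and $M$ be the Lagrange and Markov spectra. Matheus and Moreira proved that the Hausdorff dimension $HD(M\setminus L)$ exceeds $0.353$, and later works raised this bound to $0.594561$.

We construct a gap of $L$ within $4\cdot10^{-7}$ of Freiman's constant in which $M$ contains a M\"obius copy of the Cantor set of continued fractions with digits $1,2,3$ avoiding the word $31313$. It follows that $HD(M\setminus L)>0.704$, and that the sum of three copies of $M\setminus L$ contains an interval.
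\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the main results}
The \emph{Lagrange spectrum} $L$ consists of the finite values of $\limsup_{p,q\to\infty}|q(q\alpha-p)|^{-1}$, where $\alpha>0$ is irrational. The \emph{Markov spectrum} $M$ consists of the finite values of $\sup_{v\in\mathbb Z^2\setminus\{0\}}|f(v)|^{-1}$, where $f$ is a real binary quadratic form of discriminant $1$. Both sets are closed, and $L\subset M$. They agree below $3$ by Markov's theorem. They also contain a half-line by Hall's theorem, and Freiman \cite{Fr75} showed that the largest one starts at $c_F=4.527829566\dots$. We refer to \cite{CF} for these facts.

Freiman discovered in 1968 that $M\neq L$. Matheus and Moreira \cite{MM1} proved that $HD(M\setminus L)>0.353$ by studying a gap of $L$ near $3.29$. A gap near $3.71$ then gave the lower bounds $0.53128$ in \cite{MM2} and $0.537152$ in \cite{MMPV}; the latter paper also proves that $HD(M\setminus L)<0.796445$. Jeffreys, Matheus and Moreira \cite{JMM} found elements of $M\setminus L$ near $3.938$. Erazo, Jeffreys and Moreira \cite{EJM} found others near $3.942$ and obtained $HD(M\setminus L)>0.594561$. They asked whether $M\setminus L$ has elements above $3.945$, a question discussed again in \cite{EMM}.

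Our main result is the following.

\begin{theorem}\label{t.A}
One has $HD(M\setminus L)>0.704$.
\end{theorem}

The proof uses one explicit periodic sequence. Let $Q=31313$ and $V=31312113$, let $V^T=31121313$ be the transpose of $V$, and consider the word of length $73$
\[
w=V\,444\,V^T\,4\,Q\,444\,Q4Q\,44\,Q4Q4Q4Q\,444\,Q\,4 .
\]
The Markov value of $\overline w$ is $j=4.52782923\dots$. Put
\[
X=\{[0;\gamma]:\gamma\in\{1,2,3\}^{\mathbb N}\text{ does not contain }Q\}.
\]

\begin{theorem}\label{t.B}
The interval $(j,j+10^{-110})$ is disjoint from $L$, and its intersection with $M$ contains the image of $X$ under a M\"obius transformation.
\end{theorem}

Although $M\setminus L$ has Lebesgue measure zero, this piece of it is large in an additive sense too.

\begin{corollary}\label{c.sum}
The set $(M\setminus L)+(M\setminus L)+(M\setminus L)$ contains an interval.
\end{corollary}

\begin{remark}
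Let $D(t)$ be the dimension of the set of irrationals with Lagrange value at most $t$. By \cite{EJM}, a maximal gap $(a,b)\subset[4.5251,4.5279)$ of $L$ meets $M$ in dimension at most $D(b)$. By Yamada \cite{Y}, $[4.522,4.5276]\subset L$. Also $D(c_F)<0.71$, because the continued fractions with digits at most $4$ avoiding $14,41,24,42$ have dimension $0.7093\dots$ (see \cite{PV}). Hence our results give
\[
0.704<HD\big((M\setminus L)\cap[4.522,\infty)\big)\le D(c_F)<0.71 .
\]
It is natural to expect that $HD(M\setminus L)=D(c_F)$. We do \emph{not} prove this: in particular, we have no matching upper bound below $4.522$.
\end{remark}

\begin{remark}
Producing points of $M\setminus L$ from an asymmetric period of odd length, through local uniqueness and self-replication, is Freiman's method, as developed in \cite{CF,MM1,MM2,JMM}. The estimates in \S\ref{ss.tails} are of the kind used in \cite{Fr75,JMM} for the gap ending at $c_F$. The special feature of $w$ is that it has a second position whose value is less than $10^{-19}$ below $j$. This position eliminates competing representations of $j$ (Lemma \ref{l.block}), and it also forces the self-replication.
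\end{remark}

\subsection{Organization of the article}
Section \ref{s.pre} fixes the notation. Theorem \ref{t.B} is proved in Section \ref{s.gap}. In Section \ref{s.dim} we show that $HD(X)>0.704$, which gives Theorem \ref{t.A}. Corollary \ref{c.sum} is proved in Section \ref{s.sum}.

\section{Some preliminaries}\label{s.pre}

\subsection{Continued fractions}
For a word $u=u_1\dots u_n$ of positive integers and $z\ge0$, let
\[
f_u(z)=[0;u_1,\dots,u_{n-1},u_n+z]=\frac{p_n+p_{n-1}z}{q_n+q_{n-1}z},
\]
and write $q(u)=q_n$. Then $f_u'(z)=(-1)^n(q_n+q_{n-1}z)^{-2}$, so $f_u$ is $1$-Lipschitz. Moreover,
\begin{equation}\label{e.diff}
f_u(z')-f_u(z)=f_u'(z)\,d,\qquad d=(z'-z)\frac{1+rz}{1+rz'},\qquad r=\frac{q_{n-1}}{q_n}=[0;u^T].
\end{equation}

\subsection{Perron's description of the spectra}
For a bi-infinite sequence $B$ of positive integers, the \emph{tails} at position $n$ are
\[
x_n(B)=[0;B_{n+1},B_{n+2},\dots],\qquad y_n(B)=[0;B_{n-1},B_{n-2},\dots].
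\]
Put $\lambda_n(B)=B_n+x_n(B)+y_n(B)$ and $m(B)=\sup_n\lambda_n(B)$. Then $M$ is the set of finite values of $m$, and $L$ is the closure of the set of values of $m$ on periodic sequences \cite[Chapters 1 and 3]{CF}. The transpose of $B$ is $(B_{-n})_{n\in\mathbb Z}$.

\subsection{Dimensions}
We use Bowen's formula (see \cite[Chapter 4]{PT}). For a Cantor set of continued fractions given by a mixing subshift of finite type, the sum of $q(u)^{-2s}$ over the allowed words of length $n$ has positive, zero or negative exponential growth rate according as $s$ is smaller than, equal to or larger than the Hausdorff dimension. We also use Hensley's value \cite{H}
\[
\delta_3:=HD\{[0;\gamma]:\gamma\in\{1,2,3\}^{\mathbb N}\}=0.70566\dots.
\]

\section{$M\setminus L$ near Freiman's constant}\label{s.gap}

Let $A=\overline w$, indexed so that $A_1\dots A_{73}=w$. Then
\[
A_0=4,\qquad x_0(A)=0.263983211\dots,\qquad y_0(A)=0.263846022\dots.
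\]
We define $j=\lambda_0(A)=4.52782923\dots$ and $T=4.5278293$.

\subsection{Sequences with Markov value at most $T$}\label{ss.tails}
We call $B\in\{1,2,3,4\}^{\mathbb Z}$ \emph{regular} if:
\begin{itemize}
\item[(R1)] both tails at each digit $4$ are at most $0.2952$;
\item[(R2)] each occurrence of $Q$ extends to $4Q4$, and $44Q44$ does not occur.
\end{itemize}

\begin{lemma}\label{l.tails}
The tails of a regular sequence $B$ satisfy:
\[
\begin{array}{l|l}
\text{first digits}&\text{the tail belongs to}\\\hline
1&[0.5582,\,0.7913]\\
2&[0.3582,\,0.4418]\\
3&[0.26376,\,0.3094]\\
4&[0.2328,\,0.2363]\\
44&[0.23605,\,0.2363]\\
Q&[0.26384599,\,0.2638466]\\
31\text{, but not }Q&[0.263931,\,0.264066]\cup[0.264231,\,0.2811]\\
323&[0.29055,\,0.29129]\\
322&[0.29205,\,0.293294]\\
321,\ 33\text{ or }34&[0.294908,\,0.3094]
\end{array}
\]
Moreover, $\lambda_n(B)<4.5278$ whenever $B_n\ne4$.
\end{lemma}

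\begin{proof}
By (R1), the neighbours of a $4$ are $3$ or $4$. Hence the supremum $\beta$ of the tails satisfies $\beta\le f_{13}(\beta)$, so $\beta\le(\sqrt{21}-3)/2<0.7913$. The first five lines follow from this and (R1) by applying $f_1,\dots,f_4$. The other lines follow by applying $f_u$, where $u$ is the given prefix, or $u=Q4$ in the sixth line and $u=3131$ for the lower part of the seventh. For $322$ and $321$ we also use that a tail at a digit $1$ or $2$ starts with neither $4$ nor $Q$, so it is at least $0.263931$.

If $B_n\le2$, then $\lambda_n(B)<4$. If $B_n=3$ is not the centre of an occurrence of $Q$, then $\lambda_n(B)\le3+0.7913+f_{12}(0.7913)<4.5276$. At the centre of $4Q4$ we have
\begin{equation}\label{e.centre}
\lambda_n(B)=\frac92+\frac1{68+16z_1}+\frac1{68+16z_2},
\end{equation}
where $z_1,z_2$ are the outer tails at the two digits $4$. Both are at least $0.2328$, and one is at least $0.26376$ by (R2). Thus $\lambda_n(B)<4.52779$.\end{proof}

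\begin{lemma}\label{l.reg}
If $m(B)\le T$, then $B$ is regular.
\end{lemma}

\begin{proof}
The digits are at most $4$, so all tails exceed $1/5$. If all tails exceed $a$, then those at a $4$ are less than $T-4-a$, and so all tails exceed $1/(T-a)$. Starting from $a=1/5$, two iterations give $a=0.2327$. This proves (R1), and hence the first five lines of the table.

If an occurrence of $Q$ did not extend to $4Q4$, its centre would have value at least $3+f_{13}(0.26376)+f_{13}(0.2328)>4.529$. The centre of $44Q44$ has value greater than $4.52786$ by \eqref{e.centre}. This proves (R2).
\end{proof}

\begin{lemma}\label{l.centre}
If $m(B)=\lambda_0(B)$ and $|m(B)-j|\le10^{-100}$, then $B$ or its transpose has the form $\dots4Q\,4^*\,V4\dots$, where the asterisk marks position $0$.
\end{lemma}

\begin{proof}
By the previous lemmas, $B_0=4$. Write $x=x_0(B)$ and $y=y_0(B)$, so that
\[
0.52782923<x+y<0.52782924 .
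\]
The two tails cannot both start with $4$. Suppose that $y=1/(4+y')$ does. Then $x>0.2915$. If $x$ starts with $322$, then $0.234535<y<0.2358$. This is impossible, since $y<0.234531$ if $y'$ starts with $3$, and $y\ge0.23605$ otherwise.

So $x\ge0.294908$. As $0.294908+1/4.293294>T-4$, we get $y'>0.293294$, and therefore $y'\ge0.294908$. It follows that $x>0.294995$. On the other hand, $\lambda_{-1}(B)\le\lambda_0(B)$ means that $y'\le x$. Thus $x+1/(4+x)\le T-4$, which gives $x<0.295001$. Consequently $x=f_{32113}(z)=\frac{18+5z}{61+17z}$ with $0.3094<z<0.3582$, contradicting Lemma \ref{l.tails}.

By symmetry, both tails start with $3$. In view of their sum, exactly one starts with $Q$, say $y$. Then $0.2639826<x<0.26398325$. Since $f_V(z)=\frac{118+33z}{447+125z}$, we have $x=f_V(z)$ with $0<z<1/4$. Hence $x$ starts with $V4$.
\end{proof}

\subsection{Deviations from the periodic sequence}
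Read $A$ from position $0$ to the right, and also to the left, making a cut after each digit $4$. In each direction the first $73$ digits split into $17$ \emph{segments}. For the $k$th segment, let $u$ be the concatenation of the earlier ones and let $z$ be the tail of $A$ following $u$. Set $\sigma_k^\pm=f_u'(z)$, with $+$ for the right and $-$ for the left. The chain rule gives the following rounded values.
\[
\begin{array}{r|lr|lr}
k&\text{right}&\sigma_k^+&\text{left}&\sigma_k^-\\\hline
1&V4&1&Q4&1\\
2&4&-2.454\E{7}&4&9.526\E{6}\\
3&4&1.3692\E{8}&4&-5.312\E{7}\\
4&V^T4&-7.476\E{10}&Q4&2.9221\E{8}\\
5&Q4&1.825\E{16}&Q4&2.750\E{13}\\
6&4&1.738\E{21}&Q4&2.587\E{18}\\
7&4&-9.695\E{23}&Q4&2.434\E{23}\\
8&Q4&5.333\E{24}&4&2.321\E{28}\\
9&Q4&5.018\E{29}&Q4&-1.2765\E{29}\\
10&4&4.783\E{34}&Q4&-1.201\E{34}\\
11&Q4&-2.631\E{35}&4&-1.144\E{39}\\
12&Q4&-2.476\E{40}&4&6.381\E{41}\\
13&Q4&-2.330\E{45}&Q4&-3.510\E{42}\\
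14&Q4&-2.192\E{50}&V4&-3.302\E{47}\\
15&4&-2.088\E{55}&4&8.105\E{54}\\
16&4&1.1645\E{56}&4&-4.522\E{55}\\
17&Q4&-6.405\E{58}&V^T4&2.469\E{56}
\end{array}
\]
The matrices of the two full periods have equal traces and determinants. The derivative over a full period is therefore the same number $-\eps$ on both sides, where $\eps=6.02\ldots\cdot10^{-63}$. In particular,
\begin{equation}\label{e.last}
\begin{aligned}
\sigma_{17}^+&=-(307+72x_0(A))^2\eps=-(106280.4\dots)\,\eps,\\
\sigma_{17}^-&=(1906+447y_0(A))^2\eps=(4096329.7\dots)\,\eps.
\end{aligned}
\end{equation}

Now let $B_0=4$ and $m(B)\le T$, and put
\[
\delta^+=x_0(B)-x_0(A),\qquad\delta^-=y_0(B)-y_0(A).
\]
On either side, we say that $B$ \emph{leaves $A$ in segment $k$} if the first discrepancy occurs in that segment. By \eqref{e.diff}, we then have $\delta^\pm=\sigma_k^\pm d$. In the next lemma, ``preceded'' refers to the direction of reading.

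\begin{lemma}\label{l.dev}
Suppose that $B$ leaves $A$ in a segment $2\le k\le17$. Put $N=[-0.032,-0.0277]$ and $S=[8.46\E{5},1.4\E{4}]$.
\begin{itemize}
\item[(a)] For a segment $4$, one has $d\in[0.027,0.061]$. For the third right segment, $d<0.0589$.
\item[(b)] For a segment $Q4$ preceded by $34$, one has $d\in N\cup S$. If it is preceded by $44Q4$, then $d\in S$.
\item[(c)] For a segment $Q4$ preceded by $44$, one has
\[
d\in N\cup[8.46\E{5},2.3\E{4}]\cup[3.8\E{4},0.032].
\]
If it is preceded by $444$, then $d<0.02728$.
\item[(d)] For the segment $V4$, either $d\in N\cup[-1.4\E{4},-10^{-6}]$ or $d>10^{-7}$.
\item[(e)] For a segment $V^T4$, either $d\in[-0.048,-10^{-6}]$ or
\[
d\in[1.28\E{7},2.18\E{6}]\cup[7.1\E{4},1.4\E{3}]\cup[0.0108,0.0117].
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $z$ and $z'$ be the tails of $A$ and $B$ at the start of the segment. In \eqref{e.diff} we have $0.2336<r<0.2363$, and $d$ increases with $z'$. The digit $4$ just before the segment has value at most $T$. Bounding its other tail by Lemma \ref{l.tails}, and using the gaps in that table, we obtain
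\[
z'\le0.263984,\qquad z'\le0.293294,\qquad z'\le0.29129
\]
when the segment is preceded by $34$, $1344$, $444$, respectively. In all cases $0.2328\le z'\le0.2952$.

In (a), $z'$ starts with $3$ and $0.23366<z<0.23621$. The third right segment is preceded by $1344$.

In (b) and (c), $0.263846<z<0.2638463$ and $z'$ does not start with $Q$. If $z'$ starts with $4$, then $d\in N$; by (R2), this cannot happen after $44Q4$. The remaining bounds come from the last four lines of the table.

In (d), $z=0.2639832\dots$. If $z'<z$, then $z'\le f_V(0)=118/447$, and $z'$ either starts with $4$ or is at least $0.26384599$. If $z'>z$, then $z'\ge f_V(0.26376)$.

In (e), $z=0.2796431\dots$, the segment is preceded by $444$, and $f_{V^T}(t)=\frac{125+33t}{447+118t}$. If $z'<z$, then $z'\le125/447$. Suppose that $z'>z$. The word $14$ is forbidden and $z'\le0.29129$, so $z'$ starts with $V^T$, $3113$ or $323$. In the first case, $z'=f_{V^T}(t)$ with $t\in[0.26376,0.7913]$. In the second case, $z'=f_{3113}(t)=\frac{7+2t}{25+7t}$ with $t\in[0.23605,0.7913]$. Indeed, $11343$ is forbidden, because its digit $4$ would have value greater than $4+3/11+0.26376$. The three cases give the three positive intervals.
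\end{proof}

If $B$ leaves $A$ in the first left segment, then $|\delta^-|>8\E{5}$. Together with Lemma \ref{l.dev} and \eqref{e.last}, this gives
\begin{equation}\label{e.period}
|\delta^\pm|>\eps/2\quad\text{if $B$ leaves $A$ within the first period on that side.}
\end{equation}
(The first right segment is treated as in (d).) Otherwise $|\delta^\pm|\le0.032\,\eps$, by (R1) and \eqref{e.diff}.

We now use the second high position of $w$. The tail $x_{20}(A)$ first differs from $y_0(A)$ in the sixth left segment, with $d\in N$. The tail $y_{20}(A)$ first differs from $x_0(A)$ in the tenth right segment. Hence
\begin{equation}\label{e.slack}
7\E{20}<j-\lambda_{20}(A)=j-\lambda_{-53}(A)<8.3\E{20}.
\end{equation}
Position $20$ ends the fourth right segment, and position $-53$ ends the thirteenth left segment.

\begin{lemma}\label{l.block}
Suppose that $m(B)\le j+10^{-100}$.
\begin{itemize}
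\item[(a)] If $B=A$ on $[0,20]$ and $\delta^+>0$, then $\delta^+<\sigma_5^+\,(9\E{20}+|\delta^-|)$.
\item[(b)] If $B=A$ on $[-53,0]$ and $\delta^-<0$, then $|\delta^-|<|\sigma_{14}^-|\,(9\E{20}+|\delta^+|)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), formula \eqref{e.diff} gives $x_{20}(B)-x_{20}(A)\ge\delta^+/\sigma_5^+$, while $|y_{20}(B)-y_{20}(A)|\le|\delta^-|$. The claim follows from $\lambda_{20}(B)\le m(B)$ and \eqref{e.slack}. Since $\sigma_{14}^-<0$, the same argument at position $-53$ proves (b).
\end{proof}

\subsection{Local uniqueness}

\begin{proposition}\label{p.unique}
If $m(B)=\lambda_0(B)$ and $|m(B)-j|\le10^{-100}$, then $B$ or its transpose equals $A$ on $[-73,73]$.
\end{proposition}

\begin{proof}
By Lemma \ref{l.centre}, we may assume that $B$ agrees with the first segment on each side. We have $|\delta^++\delta^-|\le10^{-100}$. If $\delta^+\delta^-\ge0$, we are done by \eqref{e.period}. In the two other cases, we multiply the intervals of Lemma \ref{l.dev} by the numbers $\sigma_k^\pm$.

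\emph{Case 1: $\delta^+>0>\delta^-$.} The right segments $3$ and $4$ give $7\E{16}<\delta^+<8.07\E{10}$. For later segments, Lemma \ref{l.block}(a) gives $\delta^+<2\E{35}$, which excludes segments $5$ to $9$. Segments $10$ and $11$ give $\delta^+>7\E{37}$, and segments $2$ and $12$ give no positive value. Thus
\[
\delta^+\in[7\E{16},8.07\E{10}]\cup[7\E{37},2\E{35}]\cup(0,8\E{47}].
\]
On the left, segments $2$ and $5$ give no negative value. Segments $3$--$4$, $6$--$9$ and $10$--$13$ give, in this order,
\begin{equation}\label{e.negative}
|\delta^-|\in[8.09\E{10},1]\cup[10^{-33},10^{-19}]\cup[2\E{46},2\E{38}].
\end{equation}
These ranges are incompatible with those of $\delta^+$. Hence $B=A$ on $[-53,0]$, and Lemma \ref{l.block}(b) gives $|\delta^-|<10^{-65}$. We conclude by \eqref{e.period}.

\emph{Case 2: $\delta^+<0<\delta^-$.} The possibilities within the first period are the following.
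\[
\begin{array}{l|l||l|l}
k&\delta^-&k&-\delta^+\\\hline
2&[2\E{7},\,6\E{7}]&2&[6\E{9},\,2\E{8}]\\
4&[1.1\E{11},\,10^{-9}]&4&[8\E{12},\,9\E{12}]\\
4&[2\E{12},\,7\E{12}]&4&[9\E{17},\,1.1\E{12}]\\
5&[2\E{17},\,4\E{17}]&5&[5\E{18},\,6\E{18}]\\
6&[2\E{22},\,4\E{22}]&7,8&[10^{-25},\,6\E{24}]\\
7,8,9&[3\E{31},\,4\E{27}]&11&[2\E{39},\,9\E{37}]\\
12,13&[9\E{44},\,4\E{42}]&12&[2\E{44},\,4\E{44}]\\
14&[9\E{49},\,2\E{48}]&13&[10^{-49},\,4\E{49}]\\
14&[3\E{53},\,5\E{51}]&14&[10^{-54},\,4\E{54}]\\
15&[2\E{55},\,5\E{55}]&15&[5\E{57},\,2\E{56}]\\
17&[2908\,\eps,\,3\E{58}]&17&[8.99\,\eps,\,2900\,\eps]\\
17&[\eps/2,\,8.94\,\eps]&&
\end{array}
\]
The last two rows use \eqref{e.last}. Read row by row, the intervals are decreasing and more than $10^{-100}$ apart, and all lie above $0.032\,\eps+10^{-100}$. Therefore $B$ leaves $A$ within the first period on neither side.
\end{proof}

\subsection{Self-replication}
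The map $f_w$ has fixed points $x_0(A)$ and $-4-y_0(A)=x_0(A)-j$. Put
\[
\psi(\delta)=\frac{j\delta}{j+\delta},
\]
and note that $\psi(\delta)\le\delta$ for $\delta>-j$. In the coordinate $\psi(z-x_0(A))$, the map $f_w$ is multiplication by $-\eps$. The same holds for the left period in the coordinate $\psi(z-y_0(A))$. For a sequence $B$, set
\[
\xi_i=\psi(x_{73i}(B)-x_0(A)),\qquad\eta_i=\psi(y_{73i}(B)-y_0(A)).
\]
If $B=A$ on $[73(i-1),73i]$, then
\begin{equation}\label{e.linear}
\xi_{i-1}=-\eps\,\xi_i,\qquad\eta_i=-\eps\,\eta_{i-1}.
\end{equation}

\begin{proposition}\label{p.rep}
If $m(B)=\lambda_0(B)\in[j,j+10^{-110}]$, then $B$ or its transpose equals $A$ on $(-\infty,73]$.
\end{proposition}

\begin{proof}
By Proposition \ref{p.unique}, we may assume that $B=A$ on $[-73,73]$. Suppose that there is a largest $l\ge1$ such that $B=A$ on $[-73l,73]$. For $-l\le i\le1$, we have $|\xi_i|,|\eta_i|<1/2$ and
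\begin{equation}\label{e.constraint}
\xi_i+\eta_i\le\lambda_{73i}(B)-j\le10^{-110}.
\end{equation}

Move the origin to $-73l$ and consider the corresponding $\delta^\pm$. By \eqref{e.linear}, $|\delta^+|<\eps^2<10^{-124}$. By \eqref{e.period} and the maximality of $l$, $|\delta^-|>\eps/2$. Thus \eqref{e.constraint} forces $\delta^-<0$. By Lemma \ref{l.block}(b), the first discrepancy on the left is in a segment $k\le13$. The bounds \eqref{e.negative}, or $|\delta^-|>8\E{5}$ if $k=1$, now give $\eta_{-l}<-10^{-46}$.

It follows that $\eta_{1-l}>6\E{109}$, so $\xi_{1-l}<-5\E{109}$ by \eqref{e.constraint}. Since $|\xi_{1-l}|<\eps^l$, we must have $l=1$. But then $\xi_1=-\xi_0/\eps>10^{-47}$ and $|\eta_1|<\eps^2$, which contradicts \eqref{e.constraint}.
\end{proof}

\subsection{Proof of Theorem \ref{t.B}}
By Proposition \ref{p.rep}, a periodic sequence with Markov value in $[j,j+10^{-110}]$ equals $A$ after a shift and possibly a transposition, with its maximum at position $0$. Its value is therefore $j$. Hence $L\cap(j,j+10^{-110})=\emptyset$.

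Given $[0;\gamma]\in X$, let
\[
B=\dots A_{139}A_{140}\,3\,1\,2\,\gamma .
\]
Thus $B$ follows $A$ up to the start of the last segment of the second period. This sequence is regular, and every tail at a digit $4$ starts with $4$ or $31$.

Seen from position $73$, the sequence $B$ leaves $A$ in the right segment $17$, with $0<d<0.01$. Therefore $-10^{-59}<\xi_1<0$. For $i\le1$ we have $\xi_i=(-\eps)^{1-i}\xi_1$ and $\eta_i=0$. The largest of the values $\lambda_{73i}(B)$, $i\le1$, is thus
\[
\lambda_0(B)\in(j,j+10^{-120}).
\]

All other positions have value less than $j$:
\begin{itemize}
\item digits other than $4$ are covered by Lemma \ref{l.tails};
\item a $4$ adjacent to another $4$ has value at most $4+0.2363+0.2811$;
\item a $4$ between two copies of $Q$ has value less than $4.5277$;
\item the remaining digits $4$ are at positions $20+73i\le93$. There the values of $A$ and $B$ differ by less than $10^{-40}$, so \eqref{e.slack} applies.
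\end{itemize}
The same list shows that $m(A)=j$. We conclude that
\begin{equation}\label{e.copy}
4+y_0(A)+f_u(X)\subset M\cap(j,j+10^{-110}),\qquad u=A_1\dots A_{140}312 .
\end{equation}
This proves the theorem. \qed

\section{$HD(X)>0.704$}\label{s.dim}

We estimate how much dimension is lost when $Q$ is removed from the full shift on $\{1,2,3\}$.

Let $s\in\{0.704,\delta_3\}$, so that $1.408\le2s\le1.412$. The interval $J=[0.2637,0.7914]$ is invariant under $f_1,f_2,f_3$. Consider the transfer operator
\[
\mathcal L\phi(x)=\sum_{a=1}^3(a+x)^{-2s}\phi(f_a(x))
\]
on $C(J)$. There are a probability measure $\nu$ on $J$ and a number $\Lambda_s>0$ with $\mathcal L^*\nu=\Lambda_s\nu$. For $y\in J$, define
\[
h(y)=\int\frac{d\nu(x)}{(1+xy)^{2s}},\qquad
d\nu_y(x)=\frac{d\nu(x)}{h(y)(1+xy)^{2s}},\qquad
p_a(y)=\frac{h(f_a(y))}{\Lambda_s(a+y)^{2s}h(y)}.
\]
The classical symmetry $(a+x)(1+yf_a(x))=(a+y)(1+xf_a(y))$ gives
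\begin{equation}\label{e.nu}
\int\phi\,d\nu_y=\sum_{a=1}^3p_a(y)\int\phi\circ f_a\,d\nu_{f_a(y)}.
\end{equation}
In particular, $p_1+p_2+p_3=1$.

\begin{lemma}\label{l.prob}
On $J$ one has $0.537\ge p_1\ge p_2\ge p_3\ge0.181$ and $p_3\le0.2071$.
\end{lemma}

\begin{proof}
The function $g(v)=(v/(v+1))^{2s}$ is increasing and concave for $v\ge1$, and
\[
R_a:=\frac{p_{a+1}(y)}{p_a(y)}=\int g(a+x+y)\,d\nu_{f_a(y)}(x)<1,\qquad a=1,2 .
\]
Also, $p_1=1/(1+R_1+R_1R_2)$ decreases with each $R_a$, while $p_3=R_1R_2p_1$ increases. Using only $x,y\in J$, we obtain
\begin{equation}\label{e.crude}
0.481\le p_1\le0.557,\qquad0.170\le p_3\le0.215 .
\end{equation}

Suppose that the means of all the measures $\nu_y$ lie in $[m^-,m^+]$. Let $c_a$ be the affine function that agrees with the convex function $f_a$ at the endpoints of $J$. By \eqref{e.nu}, \eqref{e.crude} and Jensen's inequality, these means lie between
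\[
\frac{0.481}{1+m^+}+\frac{0.304}{2+m^+}+\frac{0.215}{3+m^+}
\quad\text{and}\quad
0.557c_1(m^-)+0.273c_2(m^-)+0.17c_3(m^-).
\]
Starting from $m^-=0.2637$, we can successively take $m^+=0.614$, $m^-=0.473$, $m^+=0.551$ and $m^-=0.489$.

By concavity, $R_a\le g(a+0.7914+0.551)$. Similarly, $R_a$ is at least the value at $0.489$ of the chord of $x\mapsto g(a+0.2637+x)$ over $J$. Hence
\[
0.525\le R_1\le0.6062,\qquad0.644\le R_2\le0.6918,
\]
and the lemma follows.
\end{proof}

For $u\in\{1,2,3\}^n$, put $y_0=1/2$, $y_i=f_{u_i}(y_{i-1})$ and $P_s(u)=\prod_{i=1}^np_{u_i}(y_{i-1})$. The product telescopes, so
\[
P_s(u)\asymp\Lambda_s^{-n}q(u)^{-2s}
\]
with constants independent of $u$ and $n$. As $\sum_uP_s(u)=1$, Bowen's formula gives $\Lambda_{\delta_3}=1$.

\begin{lemma}\label{l.growth}
One has $\Lambda_{0.704}>e^{0.00235}$.
\end{lemma}

\begin{proof}
Let $\theta=0.704/\delta_3$, so that $1-\theta>0.00235$. For $s=\delta_3$, Lemma \ref{l.prob} shows that $(p_1,p_2,p_3)$ is majorized by $(0.537,0.282,0.181)$, whose entropy is $1.0002\ldots$. So $-\sum p_a\log p_a>1$, and Jensen's inequality gives $\sum p_a^\theta\ge e^{1-\theta}$. Consequently
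\[
\Lambda_{0.704}^n\asymp\sum_uq(u)^{-1.408}\asymp\sum_uP_{\delta_3}(u)^\theta\ge e^{(1-\theta)n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l.survive}
Let $\rho=0.99767$. The sum of $P_s(u)$ over the words of length $n$ avoiding $Q$ is at least $\rho^n$.
\end{lemma}

\begin{proof}
Let $\kappa=1-\rho$ and
\[
(\ell_0,\dots,\ell_4)=(0,\ 0.0112,\ 0.0207,\ 0.1106,\ 0.2053).
\]
If $u$ contains $Q$, put $\phi(u)=0$. Otherwise put $\phi(u)=1-\ell_i$, where $i$ is the length of the longest suffix of $u$ that is a prefix of $Q$. We have
\begin{gather*}
0.2071\,\ell_1\le\kappa,\qquad0.537\,\ell_2\le\rho\ell_1,\qquad0.2071\,\ell_3\le\kappa+\rho\ell_2,\\
0.537\,\ell_4\le\rho\ell_3,\qquad0.2071\le\kappa+\rho\ell_4 .
\end{gather*}
By Lemma \ref{l.prob}, these inequalities imply $\sum_ap_a(y)\phi(ua)\ge\rho\,\phi(u)$ for all $u$ and $y$. By induction, $\sum_{|u|=n}P_s(u)\phi(u)\ge\rho^n$.
\end{proof}

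\begin{proof}[Proof of Theorem \ref{t.A}]
By Lemmas \ref{l.growth} and \ref{l.survive}, the sum of $q(u)^{-1.408}$ over the words of length $n$ avoiding $Q$ is at least a constant times $(0.99767\,e^{0.00235})^n$. The base exceeds $1.00001$, so $HD(X)>0.704$ by Bowen's formula. Now apply Theorem \ref{t.B}.
\end{proof}

\section{Sums of elements of $M\setminus L$}\label{s.sum}

Consider a Cantor set built by repeatedly removing a gap from an interval. It has thickness at least $\tau$ if, at every step, both remaining intervals are at least $\tau$ times as long as the gap. Astels \cite{As} proved that a sum of Cantor sets of thicknesses $\tau_i$ contains an interval whenever $\sum\tau_i/(1+\tau_i)\ge1$.

\begin{proof}[Proof of Corollary \ref{c.sum}]
Let $K\subset X$ be given by the infinite concatenations of the words $3$, $2$, $11$ and $12$. Its convex hull is $[2-\sqrt3,\sqrt3-1]$. To four decimals, the hulls of its four pieces are
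\[
[0.2679,0.3060],\quad[0.3660,0.4409],\quad[0.5591,0.6340],\quad[0.6940,0.7321].
\]
Remove the central gap first, and then the other two. The ratio of an outer piece to its adjacent gap exceeds $0.63$, and their total length is less than $0.1$. All other ratios exceed $1.2$, with total length less than $0.3$.

By \eqref{e.diff}, any map $f_v$ changes the ratio of two adjacent intervals of total length $t$ by a factor of at most $1+t$. Hence $f_u(K)$ has thickness greater than $1/2$ for every word $u$. The corollary follows from \eqref{e.copy} and Astels' theorem.
\end{proof}

\end{document}
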